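\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\chg}{chg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Threshold solutions of equivariant CSS: a short proof]
{A Short Proof of the Classification of Threshold Solutions of the
Equivariant Chern--Simons--Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equivariant self-dual Chern--Simons--Schr\"odinger equation.
Li and Liu proved that a finite-energy solution with the charge of the ground
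state either scatters or is, up to symmetries, the ground state or its
pseudoconformal transform. We give a short proof of this theorem for every
equivariance index $m\ge0$. Finite-time blowup is treated by a Riccati equation
for the enclosed charge, and infinite-time blowup by one estimate for the linear
Schr\"odinger equation on the line. The proof uses no spectral analysis,
modulation, almost periodicity or Littlewood--Paley decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Covariant formulation}
The Chern--Simons--Schr\"odinger system of Jackiw and Pi \cite{JP} couples a
complex field $\phi$ on $\R^{1+2}$ to a real one-form $A$. With
$\bm D_\alpha=\partial_\alpha+iA_\alpha$ and $F=dA$, its self-dual version is
\[
\bm D_t\phi=i\bm D_j\bm D_j\phi+i|\phi|^2\phi,\quad
F_{01}=-\im(\bar\phi\bm D_2\phi),\quad
F_{02}=\im(\bar\phi\bm D_1\phi),\quad
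F_{12}=-\tfrac12|\phi|^2 .
\]
Fix an integer $m\ge0$. In the Coulomb gauge, and for $m$-equivariant fields
$\phi=e^{im\theta}u(t,r)$, the system becomes
\begin{equation}\label{CSS}\tag{eCSS}
(i\partial_t+\Delta)\phi=\cN(\phi):=V\phi,\qquad
V=V[u]:=\frac{(m+A_\theta)^2-m^2}{r^2}+A_0-|u|^2,
\end{equation}
where
\[
A_\theta=-\frac12\int_0^r|u|^2s\,ds,\qquad
A_0=-\int_r^\infty(m+A_\theta)|u|^2\,\frac{ds}{s}.
\]
We write $L^2_m$ and $H^1_m$ for the $m$-equivariant functions in $L^2(\R^2)$ and
$H^1(\R^2)$. The flow conserves the charge and the energy,
\[
\chg[\phi]=\int_{\R^2}|\phi|^2dx,\qquad
E[\phi]=\pi\int_0^\infty\Big(|u_r|^2+\frac{(m+A_\theta)^2}{r^2}|u|^2
-\frac12|u|^4\Big)r\,dr .
\]
Its symmetries include phase rotation, $L^2$ scaling, the time reversal
$u(t)\mapsto\bar u(-t)$, and the pseudoconformal transformation.

\subsection{Known results and threshold problem}
The ground state and its rescalings,
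\[
Q(r)=\sqrt8\,(m+1)\frac{r^m}{1+r^{2m+2}},\qquad
Q_\lambda(r)=\lambda^{-1}Q(r/\lambda),
\]
give static solutions of \eqref{CSS} with charge $8\pi(m+1)$. Their
pseudoconformal transforms
\begin{equation}\label{PC}
u(t,r)=e^{i\gamma}e^{-\frac{ir^2}{4(T-t)}}\,Q_{\lambda|T-t|}(r)
\end{equation}
have the same charge and blow up at time $T$.

A solution \emph{scatters} forward or backward if $e^{-it\Delta}\phi(t)$ converges
in $L^2$ as $t\to+\infty$ or $t\to-\infty$. The scattering norm is
$\|\phi\|_{S(I)}:=\|\phi\|_{L^4_{t,x}(I\times\R^2)}$. Below the charge of $Q$ the
dynamics was determined by Liu and Smith.

\begin{thm}[Scattering below the threshold, {\cite[Theorem 1.3]{LS}}]\label{sub}
If $\phi_0\in L^2_m$ and $\chg[\phi_0]<8\pi(m+1)$, then the solution of
\eqref{CSS} with data $\phi_0$ is global and scatters in both time directions.
\end{thm}

The threshold case in $H^1_m$ was settled by Li and Liu \cite{LL}. Later, Kim, Kwon
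and Oh \cite{KKO} proved soliton resolution at every charge, assuming
$|x|\phi_0\in L^2$ in the case of global solutions. Dodson proved a Liouville
theorem for solutions with uniformly localized charge \cite{D1}, and convergence to
$Q$ along a sequence of times for non-scattering $L^2$ solutions of charge less
than twice the threshold \cite{D2}. None of these later theorems contains the
classification of \cite{LL}, and the proofs in \cite{KKO,D1} also use modulation
around $Q$.

\subsection{Main result}
Our purpose is to give a short proof of the main theorem of \cite{LL}.

\begin{thm}[Classification at the threshold]\label{main}
Let $m\ge0$, $\phi_0\in H^1_m$ and $\chg[\phi_0]=8\pi(m+1)$. The maximal solution
$\phi=e^{im\theta}u$ of \eqref{CSS} with $\phi(0)=\phi_0$ satisfies one of the
following.
\begin{enumerate}
\item $m\ge1$, and $u$ is given by \eqref{PC} for some $\gamma\in\R$, $\lambda>0$
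and $T\ne0$.
\item $u(t)\equiv e^{i\gamma}Q_\lambda$ for some $\gamma\in\R$ and $\lambda>0$.
\item $\phi$ is global and scatters in both time directions.
\end{enumerate}
In particular, $\phi$ is global when $m=0$.
\end{thm}

If (3) fails, then after a time reversal we may assume that the scattering norm is
infinite on the forward lifespan (Proposition \ref{cauchy}). So Theorem \ref{main}
follows from the next two statements, in which $\phi$ is as in Theorem \ref{main}.

\begin{thm}[Blowup in finite time]\label{finite}
If the forward lifespan is $[0,T)$ with $T<\infty$, then $m\ge1$ and $u$ is given
by \eqref{PC} for some $\gamma\in\R$ and $\lambda>0$.
\end{thm}

\begin{thm}[Blowup in infinite time]\label{infinite}
If $\phi$ exists on $[0,\infty)$ and $\|\phi\|_{S([0,\infty))}=\infty$, then
$u(t)\equiv e^{i\gamma}Q_\lambda$ for some $\gamma\in\R$ and $\lambda>0$.
\end{thm}

\begin{rmk}
We quote Theorem \ref{sub}, the local Cauchy theory, and standard facts about the
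free Schr\"odinger flow, including the linear profile decomposition. No result of
\cite{LL} is used. The partial result of \cite{LL} for the non-self-dual equation
is not discussed here.
\end{rmk}

The models for these theorems come from the mass-critical nonlinear Schr\"odinger
equation. Minimal-mass blowup in finite time was classified by Merle \cite{M}, with
a shorter proof by Hmidi and Keraani \cite{HK} that uses an inequality of Banica
\cite{B}. For radial blowup in infinite time, Killip, Li, Visan and Zhang
\cite{KLVZ} and Li and Zhang \cite{LZ} localize the kinetic energy and then apply a
virial identity. They follow outgoing waves into the future and incoming waves back
to the initial data. That scheme is the one used in \cite{LL}, and more recently in
\cite{XL}. We keep the outline of these arguments and replace their technical
steps.

\subsection{Outline of the proof}
\emph{1. Finite time.} The charge enclosed in the disc of radius $r$ solves a
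Riccati equation in $r$, with a forcing term controlled by the energy. Integrating
it identifies the zero-energy states, and shows that all the charge concentrates at
the origin when the $H^1$ norm diverges. This replaces the compactness argument of
\cite{LL}. We then conclude as in \cite{HK}.

\emph{2. Infinite time.} There are three ingredients.
\begin{enumerate}
\item[(a)] The solution is bounded in $H^1$ away from the origin. In \cite{LL} this
is derived from modulation and the coercivity of the linearized operator. It is in
fact immediate from the self-dual form of the energy (Lemma \ref{weak}).
\item[(b)] A non-scattering threshold solution has no radiation, meaning that
$e^{-it\Delta}\phi(t)\rightharpoonup0$. Otherwise, removing the radiation would
leave a solution below the threshold (Lemma \ref{norad}). We need no compactness of
the orbit.
\item[(c)] Without radiation, the kinetic energy outside a large \emph{fixed} ball
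is small for all $t\ge0$. To see this we regard $\sqrt r\,u$ as a function on the
line, where outgoing and incoming waves are just positive and negative frequencies
(Lemma \ref{line}). This replaces the Hankel projections, the weighted Strichartz
estimate and the dyadic frequency decay of \cite{LL}. Since the ball is fixed, no
scale function has to be tracked in the virial argument.
\end{enumerate}
The phase-space idea in (c) goes back to Enss \cite{E}. Stewart and Soffer \cite{SS}
use incoming and outgoing projections on the line to prove a related localization
of energy for weakly bound states.

Section \ref{sec2} collects the identities we need. Sections \ref{sec3} and
\ref{sec4} prove Theorems \ref{finite} and \ref{infinite}. Appendix \ref{app}
derives the uniform version of Theorem \ref{sub} that is used in (b).

\section{Preliminaries}\label{sec2}

\subsection{Notation and Cauchy theory}
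For functions of $r$, $\|\cdot\|_p$ is the norm of $L^p((0,\infty),r\,dr)$. Norms
written $L^p$ or $H^1$ refer to Lebesgue measure on $\R^2$ or on an interval of
$\R$. Unless stated otherwise, implicit constants may depend on $m$ and on the
charge and energy of the solution. We set
\[
k=m+1,\qquad y(r)=-A_\theta(r)=\frac12\int_0^r|u|^2s\,ds,\qquad a=m-y .
\]
Thus $|a|\le m+\frac12\|u\|_2^2$, and the charge is at the threshold exactly when
$y(\infty)=2k$.

By Hardy's inequality, the operators $\cH\sigma=r^{-2}\int_0^r\sigma s\,ds$ and
$\cH^*\sigma=\int_r^\infty\sigma\,ds/s$ are bounded on $L^p(r\,dr)$ for
$1<p<\infty$. Hence
\begin{equation}\label{V}
V=\tfrac12(y-2m)\cH|u|^2-\cH^*(a|u|^2)-|u|^2,\qquad
\|V\|_p\lesssim_p\|u\|_{2p}^2 .
\end{equation}
Since $a_r=-\frac r2|u|^2$ and $\partial_rA_0=a|u|^2/r$, two terms cancel in the
derivative of $V$, leaving
\begin{equation}\label{Vr}
V_r=-\frac{2(a^2-m^2)}{r^3}-\partial_r|u|^2 .
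\end{equation}

\begin{prop}[Cauchy theory, \cite{LS,KK}]\label{cauchy}\leavevmode
\begin{enumerate}
\item Each $\phi_0\in L^2_m$ generates a unique maximal solution
$\phi\in C(I;L^2_m)$ with finite scattering norm on compact subintervals, and its
charge is conserved. We have $\|\phi\|_{S([0,\sup I))}<\infty$ if and only if
$\sup I=\infty$ and $\phi$ scatters forward, and likewise backward. For small
charge, $\|\phi\|_{S(\R)}\lesssim\|\phi_0\|_{L^2}$.
\item For each $B>0$ there is $\eta>0$ with the following property. Let $\phi$ be a
solution on an interval $I\ni t_0$ with $\|\phi(t_0)\|_{L^2}\le B$. Let
$\tilde\phi$ be $m$-equivariant, with
$\|\tilde\phi\|_{L^\infty_tL^2_x}+\|\tilde\phi\|_{S(I)}\le B$ and
\[
\|e^{i(t-t_0)\Delta}(\phi-\tilde\phi)(t_0)\|_{S(I)}
+\|(i\partial_t+\Delta)\tilde\phi-\cN(\tilde\phi)\|_{L^{4/3}_{t,x}(I\times\R^2)}
\le\eta .
\]
Then $\|\phi\|_{S(I)}\le B+1$.
\item If $\phi_0\in H^1_m$, then $\phi\in C(I;H^1_m)$ and the energy is conserved.
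\end{enumerate}
\end{prop}

For (1) and (2) see \cite[\S2]{LS}. That scattering implies a finite norm is (2)
with $\tilde\phi=0$ and $t_0$ large. For the $H^1$ theory see \cite{KK}.

\subsection{Bogomol'nyi operator}
Let $v=u_r-\frac aru$ be the radial part of $(\bm D_1+i\bm D_2)\phi$. Integrating
the cross term in $|v|^2$ by parts gives the Bogomol'nyi identity
\begin{equation}\label{bog}
\|v\|_2^2=\int_0^\infty\Big(|u_r|^2+\frac{a^2}{r^2}|u|^2-\frac12|u|^4\Big)r\,dr
=\frac{E[\phi]}{\pi}.
\end{equation}
In particular $\|v(t)\|_2$ is conserved.

\begin{lem}[Bound away from the origin]\label{weak}
For an $H^1_m$ solution, the function $f=\sqrt r\,u$ satisfies
$\|f(t)\|_{H^1(1,\infty)}+\|f(t)\|_{L^\infty(1,\infty)}\lesssim1$, uniformly in $t$.
\end{lem}

\begin{proof}
We have $f_r=\sqrt r\,v+(a+\frac12)f/r$, and $a$ is bounded. This gives the $H^1$
bound. The $L^\infty$ bound follows by Sobolev embedding.
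\end{proof}

\subsection{Characterization of the ground state}
The next identity is the classical first integral of the radial Liouville equation,
with the defect $v$ retained.

\begin{lem}[Riccati equation]\label{ric}
For $e^{im\theta}u\in H^1_m$,
\begin{equation}\label{ric1}
ry'=y(2k-y)+\Gamma(r),\qquad
\Gamma(r):=\int_0^r\re(\bar uv)s^2ds,\qquad
|\Gamma(r)|\le r\|u\|_2\|v\|_2 .
\end{equation}
Consequently, on the set where $y<2k$, the function $q=y/(2k-y)$ satisfies
\begin{equation}\label{ric2}
(r^{-2k}q)'=\frac{2k\,\Gamma}{r^{2k+1}(2k-y)^2}.
\end{equation}
\end{lem}

\begin{proof}
We have $ry'=\frac12r^2|u|^2$ and $1+a=k-y$. Therefore
\[
(ry')'=(1+a)r|u|^2+r^2\re(\bar uv)=\big(y(2k-y)+\Gamma\big)' .
\]
So $r^2|u|^2$ has a limit as $r\to0$. This limit is zero because $\|u\|_2<\infty$,
which proves the identity in \eqref{ric1}. The bound on $\Gamma$ is the
Cauchy--Schwarz inequality. Finally, \eqref{ric2} follows from
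$q'=2ky'/(2k-y)^2$.
\end{proof}

\begin{prop}[Zero energy]\label{zero}
If $e^{im\theta}u\in H^1_m\setminus\{0\}$ and $v=0$, then $u=e^{i\gamma}Q_\lambda$
for some $\gamma\in\R$ and $\lambda>0$.
\end{prop}

\begin{proof}
The function $u$ solves the linear equation $u_r=\frac aru$, whose coefficient is
real. So $u$ has constant phase and no zeros on $(0,\infty)$. Then $y>0$ and
$y'>0$, and \eqref{ric1} forces $y<2k$. By \eqref{ric2}, $q=(r/\lambda)^{2k}$ for
some $\lambda>0$. Hence $y=2kq/(1+q)$ and
$|u|^2=2y'/r=8k^2q\,r^{-2}(1+q)^{-2}=Q_\lambda^2$.
\end{proof}

\subsection{Truncated virial identity}
Note that $\im(\bar uu_r)=\im(\bar uv)$. Since $V$ is real, every $H^1_m$ solution
and every bounded Lipschitz weight $\omega(r)$ satisfy
\begin{equation}\label{flux}
\frac{d}{dt}\int_0^\infty\omega|u|^2r\,dr
=2\int_0^\infty\omega'\im(\bar uv)\,r\,dr .
\end{equation}
Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on
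$[2,\infty)$. Put
\[
\psi(r)=r\chi(r/R),\qquad M_R(t)=\int_0^\infty\psi\im(\bar uv)\,r\,dr .
\]

\begin{lem}\label{virial}
For an $H^1_m$ solution and $R\ge1$, we have $|M_R(t)|\lesssim R$ and
\begin{equation}\label{vir}
\big|M_R'(t)-2\|v\|_2^2\big|\lesssim\int_R^\infty|u_r(t)|^2r\,dr+\frac1R .
\end{equation}
\end{lem}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. Let $X=\chi(|x|/R)x$ and
$d=\dv X=\psi'+\psi/r$. By \eqref{V} with $p=4$, $V\phi$ is bounded in $L^2$ locally
in time. The momentum identity
\[
\frac{d}{dt}\im\int_{\R^2}\bar\phi\,X\cdot\nabla\phi
=\int_{\R^2}2\re\big(\partial_jX_l\,\partial_j\bar\phi\,\partial_l\phi\big)
-\frac12(\Delta d)|\phi|^2+V\dv(X|\phi|^2)
\]
is therefore justified by mollifying the equation in $x$. Integrate the last term by
parts, insert \eqref{Vr}, and integrate $\psi\,\partial_r|u|^4$ by parts. The
boundary terms are bounded by $r^2(|V||u|^2+|u|^4)$. They vanish along a sequence
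$r\to0$, because $|V||u|^2+|u|^4\in L^1(r\,dr)$. The result is
\[
M_R'=\int_0^\infty\Big(2\psi'|u_r|^2+\frac{2\psi a^2}{r^3}|u|^2-\frac d2|u|^4
-\frac12(\Delta d)|u|^2\Big)r\,dr .
\]
For $r\le R$ the integrand is twice the one in \eqref{bog}. For $r>R$ both
integrands are $O(|u_r|^2+R^{-2}|u|^2+|u|^4)$, and $|u|^2\lesssim R^{-1}$ there by
Lemma \ref{weak}. This proves \eqref{vir}.
\end{proof}

\section{Finite time blow up}\label{sec3}

\subsection{Concentration of the charge}
At the threshold, any charge left away from the origin controls the full $H^1$
norm.

\begin{lem}\label{conc}
Let $\phi=e^{im\theta}u\in H^1_m$ have charge $8\pi k$. Suppose that
$\int_\rho^\infty|u|^2r\,dr\ge2\delta$ for some $\rho,\delta>0$. Then
$\|\nabla\phi\|_{L^2}\le C(m,\rho,\delta)(1+\|v\|_2)$.
\end{lem}

\begin{proof}
On $(0,\rho]$ we have $2k-y\ge\delta$. Integrating \eqref{ric2} from $r$ to $\rho$,
and using $2k>1$, we get
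\[
\frac{y(r)}{2k}\le q(r)\le\frac{2k}{\delta}\Big(\frac r\rho\Big)^{2k}
+\frac{2k}{2k-1}\,\frac{\|u\|_2\|v\|_2}{\delta^2}\,r,\qquad 0<r\le\rho .
\]
For $r>\rho$ we have $y\le2kr/\rho$. Thus
$\|y/r\|_\infty\le C(m,\rho,\delta)(1+\|v\|_2)$. By Plancherel's theorem,
\[
\|\nabla\phi\|_{L^2}=\|(\partial_1+i\partial_2)\phi\|_{L^2}
=\sqrt{2\pi}\,\Big\|u_r-\frac mru\Big\|_2=\sqrt{2\pi}\,\Big\|v-\frac yru\Big\|_2 ,
\]
and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}
Let $\nu=\|v\|_2$, and let $u_0,v_0$ be the values of $u,v$ at $t=0$.

\textbf{Step 1. Finite variance.}
Since $\|\phi\|_{S([0,T))}=\infty$, Sobolev embedding gives times $t_n\nearrow T$
with $\|\nabla\phi(t_n)\|_{L^2}\to\infty$. By Lemma \ref{conc},
$\int_\rho^\infty|u(t_n)|^2r\,dr\to0$ for every $\rho>0$. Hence, for each fixed $R$,
the quantity $N_R(t)=\|\min(r,R)\,u(t)\|_2$ tends to zero along $t_n$. By
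\eqref{flux}, $|(N_R^2)'|\le4\nu N_R$, so $N_R$ is $2\nu$-Lipschitz and
$N_R(t)\le2\nu(T-t)$. Letting $R\to\infty$ gives
\begin{equation}\label{var}
\|ru(t)\|_2\le2\nu(T-t),\qquad0\le t<T .
\end{equation}

\textbf{Step 2. Identification of the data.}
By \eqref{var}, $M(t)=\int_0^\infty r\im(\bar uv)\,r\,dr$ is well defined and
$|M(t)|\le2\nu^2(T-t)$. Integrate \eqref{vir} over $[0,t]$ and let $R\to\infty$.
Dominated convergence gives $M(t)=M(0)+2\nu^2t$. Letting $t\to T$, we find
$M(0)=-2\nu^2T$. Using \eqref{var} at $t=0$,
\[
\|ru_0-2iTv_0\|_2^2=\|ru_0\|_2^2+4TM(0)+4T^2\nu^2\le(4-8+4)T^2\nu^2=0 .
\]
The function $\tilde u=e^{ir^2/4T}u_0$ is the radial part of an element of $H^1_m$.
It has the same $a$ as $u_0$, and
\[
\tilde u_r-\frac ar\tilde u=e^{ir^2/4T}\Big(v_0+\frac{ir}{2T}u_0\Big)=0 .
\]
By Proposition \ref{zero}, $u_0=e^{i\gamma}e^{-ir^2/4T}Q_{\lambda T}$ for some
$\gamma\in\R$ and $\lambda>0$. By uniqueness, $u$ is the solution \eqref{PC}.
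Finally, \eqref{var} requires $\|rQ\|_2<\infty$, which holds only for $m\ge1$. \qed

\section{Infinite time blow up}\label{sec4}

\subsection{Absence of radiation}
We use Theorem \ref{sub} in the following uniform form, proved in Appendix
\ref{app}.

\begin{lem}\label{unif}
For each $\mu<8\pi(m+1)$, the norm $\|\phi\|_{S(\R)}$ is bounded uniformly over all
$L^2_m$ solutions with $\chg[\phi]\le\mu$.
\end{lem}

\begin{lem}\label{norad}
Under the hypotheses of Theorem \ref{infinite},
\begin{equation}\label{NR}
e^{-it\Delta}\phi(t)\rightharpoonup0\quad\text{weakly in }L^2(\R^2)
\text{ as }t\to\infty .
\end{equation}
\end{lem}

\begin{proof}
Otherwise $e^{-it_n\Delta}\phi(t_n)\rightharpoonup z\in L^2_m\setminus\{0\}$ for
some $t_n\to\infty$. Let $\tilde\phi_n$ be the solution with
$\tilde\phi_n(t_n)=\phi(t_n)-e^{it_n\Delta}z$. Its charge tends to
$8\pi(m+1)-\|z\|_{L^2}^2$, so by Lemma \ref{unif} the norms
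$\|\tilde\phi_n\|_{S(\R)}$ are bounded for large $n$. By the Strichartz estimate,
$\|e^{it\Delta}z\|_{S([t_n,\infty))}\to0$. Proposition \ref{cauchy}(2) then gives
$\|\phi\|_{S([t_n,\infty))}<\infty$ for large $n$, a contradiction.
\end{proof}

\subsection{Reduction of the proof of Theorem \ref{infinite}}
The remaining step needs no assumption on the charge.

\begin{prop}[Localization of kinetic energy]\label{loc}
If a solution $\phi\in C([0,\infty);H^1_m)$ satisfies \eqref{NR}, then
\[
\lim_{R\to\infty}\ \sup_{t\ge0}\int_R^\infty|u_r(t)|^2r\,dr=0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{infinite}]
Suppose that $\|v\|_2>0$. By Lemma \ref{norad}, Proposition \ref{loc} and
\eqref{vir}, there is a fixed $R$ such that $M_R'(t)\ge\|v\|_2^2$ for all $t\ge0$.
This contradicts $|M_R(t)|\lesssim R$. Hence $v=0$. Proposition \ref{zero} gives
$u(0)=e^{i\gamma}Q_\lambda$, and $u$ is static by uniqueness.
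\end{proof}

\begin{rmk}
The same argument shows that every nonzero forward-global $H^1_m$ solution
satisfying \eqref{NR}, of any charge, is a ground state. Free waves leave every
ball, so \eqref{NR} holds whenever the charge is uniformly localized for $t\ge0$.
This recovers the Liouville theorem of \cite{D1}.
\end{rmk}

\subsection{An estimate on the line}
Here $x\in\R$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R)$.
We use the one-dimensional Strichartz estimate \cite{C}
\begin{equation}\label{str}
\|e^{is\partial_x^2}\varphi\|_{L^4_sL^\infty_x(\R\times\R)}\lesssim\|\varphi\|_{L^2}.
\end{equation}

\begin{lem}\label{line}
Let $h\in C([0,\infty);H^1(\R))$ solve $ih_t+h_{xx}=G$. Assume that, for some $K$
and all $t\ge0$ and $\rho\ge2$,
\begin{equation}\label{hyp}
\|h(t)\|_{H^1}+\|G(t)\|_{L^2}\le K,\qquad
\|G_x(t)\|_{L^1(\rho,\infty)}\le K/\rho .
\end{equation}
Assume also that $e^{-it\partial_x^2}h(t)\rightharpoonup0$ in $L^2(\R)$ as
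$t\to\infty$. Then
\[
\lim_{R\to\infty}\ \sup_{t\ge0}\|h_x(t)\|_{L^2(R,\infty)}=0 .
\]
\end{lem}

\begin{proof}
Fix $\epsilon\in(0,1)$ and a smooth $p$ with $0\le p\le1$, $p(\xi)=0$ for
$\xi\le\epsilon$, and $p(\xi)=1$ for $\xi\ge2\epsilon$. Let $P_\pm$ be the Fourier
multipliers with symbols $p(\pm\xi)$. Take $R\ge4$ and
$\varphi\in C_c^\infty(R,\infty)$ with $\|\varphi\|_{L^2}=1$. For $s\ge0$ set
\[
\varphi_\pm(s)=e^{\pm is\partial_x^2}P_\pm\varphi,\qquad
\rho=\rho(s)=\frac R2+\epsilon s .
\]
Each $\varphi_\pm(s)$ is a Schwartz function. The constants below depend only on
$\epsilon$ and $K$.

\textbf{Step 1. Both waves move to the right.} We claim that
\begin{equation}\label{right}
\|\varphi_\pm(s)\|_{H^1(-\infty,\rho(s))}\lesssim\rho(s)^{-2}.
\end{equation}
Complex conjugation exchanges the two signs, so consider $\varphi_+$. For $l=0,1$
the operator $\partial_x^le^{is\partial_x^2}P_+$ has kernel
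\[
\frac1{2\pi}\int_\R e^{-i\Phi(\xi)}(i\xi)^lp(\xi)\,d\xi,\qquad
\Phi(\xi)=(x'-x)\xi+s\xi^2 .
\]
Let $x<\rho$, $x'>R$ and $\xi\ge\epsilon$. Then $x'-x+\epsilon s>0$, so
$\Phi'=x'-x+2s\xi$ satisfies
\[
\Phi'\ge s\xi\qquad\text{and}\qquad
\Phi'\ge x'-x+2\epsilon s=(x'-R)+(\rho-x)+\rho=:L .
\]
Since $\Phi''=2s$, it follows that
$|\partial_\xi^j(1/\Phi')|\lesssim\xi^{-j}L^{-1}$ for $0\le j\le3$. Three
integrations by parts bound the kernel by
$CL^{-3}\int_\epsilon^\infty\xi^{l-3}d\xi\lesssim L^{-3}$. (To justify them, insert
$\chi(\xi/n)$, which obeys the same symbol bounds as $p$, and let $n\to\infty$.) The
$L^2$ norm of $L^{-3}$ over $\{x<\rho,\ x'>R\}$ is $O(\rho^{-2})$. So \eqref{right}
follows from the Cauchy--Schwarz inequality.

\textbf{Step 2. The source term.} Split the pairing of $G(t)$ with
$\partial_x\varphi_\pm(s)$ at $x=\rho(s)$. On the left use \eqref{right}. On the
right integrate by parts, noting that
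$|G(t,\rho)|\le\|G_x(t)\|_{L^1(\rho,\infty)}$. By \eqref{hyp},
\[
\sup_{t\ge0}|\langle G(t),\partial_x\varphi_\pm(s)\rangle|
\lesssim\rho(s)^{-2}+\rho(s)^{-1}\|\varphi_\pm(s)\|_{L^\infty}.
\]
By H\"older's inequality and \eqref{str}, the integral of the right-hand side over
$s\ge0$ is at most a constant times
\begin{equation}\label{source}
\|\rho^{-2}\|_{L^1_s(0,\infty)}+\|\rho^{-1}\|_{L^{4/3}_s(0,\infty)}
\lesssim R^{-1/4}.
\end{equation}

\textbf{Step 3. Conclusion.} Fix $t\ge0$. The equation gives
\[
\frac{d}{ds}\langle h(t\pm s),\partial_x\varphi_\pm(s)\rangle
=\mp i\langle G(t\pm s),\partial_x\varphi_\pm(s)\rangle .
\]
For the plus sign, integrate over $0\le s<\infty$. The term at infinity vanishes by
the weak convergence hypothesis, so \eqref{source} yields
\[
|\langle h_x(t),P_+\varphi\rangle|\lesssim R^{-1/4}.
\]
For the minus sign, integrate over $0\le s\le t$. By \eqref{source} and
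\eqref{right},
\[
|\langle h_x(t),P_-\varphi\rangle|
\le|\langle h_x(0),\varphi_-(t)\rangle|+CR^{-1/4}
\le\|h_x(0)\|_{L^2(R/2,\infty)}+C'R^{-1/4}.
\]
The remaining frequencies satisfy $|\xi|\le2\epsilon$, so
$\|(1-P_+-P_-)h_x(t)\|_{L^2}\le2\epsilon K$. Adding the three bounds and taking the
supremum over $\varphi$, we obtain
\[
\sup_{t\ge0}\|h_x(t)\|_{L^2(R,\infty)}
\le2\epsilon K+\|h_x(0)\|_{L^2(R/2,\infty)}+C(\epsilon,K)R^{-1/4}.
\]
Let $R\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{loc}}
On $r>0$ the function $f=\sqrt r\,u$ solves
\[
if_t+f_{rr}=Wf,\qquad W=V+\frac{m^2-\frac14}{r^2}.
\]
Let $\zeta=1-\chi$, and extend $h=\zeta f$ by zero to $\R$. Then $ih_t+h_{xx}=G$
with $G=\zeta Wf+2\zeta'f_r+\zeta''f$. We check the hypotheses of Lemma \ref{line}.

\textbf{Step 1. The bounds \eqref{hyp}.}
Since $a$ and the charge are bounded, $|A_0|\lesssim r^{-2}$. Together with
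$|u|^2=|f|^2/r$ and \eqref{Vr}, this gives, for $r\ge1$,
\[
|W|\lesssim\frac1{r^2}+\frac{|f|^2}{r},\qquad
|(Wf)_r|\lesssim\Big(\frac1{r^2}+\frac{|f|^2}{r}\Big)\big(|f|+|f_r|\big).
\]
By Lemma \ref{weak}, $h$ is bounded in $H^1$ and $G$ is bounded in $L^2$. The same
lemma gives $\|r^{-2}+|f|^2/r\|_{L^2(\rho,\infty)}\lesssim\rho^{-1}$. Since $G=Wf$
for $r\ge2$, the second bound in \eqref{hyp} follows from the Cauchy--Schwarz
inequality.

\textbf{Step 2. Weak convergence.}
With the unitary Fourier transform, free waves in $\R^n$ satisfy
\begin{equation}\label{asym}
e^{it\Delta}z=(2it)^{-n/2}e^{i|x|^2/4t}\,\hat z(x/2t)+o_{L^2}(1),\qquad t\to\infty .
\end{equation}
Given $\varphi\in L^2(\R)$, define $z\in L^2(\R^2)$ by
$\hat z(\xi)=e^{i\pi/4}|\xi|^{-1/2}\hat\varphi(|\xi|)e^{im\arg\xi}$. Comparing
\eqref{asym} for $n=1$ and $n=2$, we see that
\[
e^{it\Delta}z=r^{-1/2}e^{im\theta}\big(e^{it\partial_x^2}\varphi\big)(r)
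+o_{L^2(\R^2)}(1).
\]
So \eqref{NR} implies
$\int_0^\infty f(t)\,\overline{e^{it\partial_x^2}\varphi}\,dr\to0$. The difference
$f-h$ is bounded in $L^2$ and supported in $[0,2]$, while
$\|e^{it\partial_x^2}\varphi\|_{L^2(0,2)}\to0$ by \eqref{asym}. Hence
$\langle h(t),e^{it\partial_x^2}\varphi\rangle\to0$.

Lemma \ref{line} now applies. Since $\sqrt r\,u_r=h_r-f/(2r)$ for $r\ge2$, the
proposition follows. This completes the proof of Theorems \ref{infinite} and
\ref{main}. \qed

\appendix
\section{Uniform bounds below the threshold}\label{app}

We deduce Lemma \ref{unif} from Theorem \ref{sub} by the standard superposition
argument of Bahouri and G\'erard \cite{BG}; compare \cite{TVZ} and \cite[\S3]{D2}.
We give the details because the nonlinearity is nonlocal.

\subsection{The nonlinearity}
If $\phi,\tilde\phi\in L^2_m\cap L^4$ have $L^2$ norms at most $B$, then
\begin{equation}\label{lip}
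\|\cN(\phi)-\cN(\tilde\phi)\|_{L^{4/3}}
\le C(m,B)\big(\|\phi\|_{L^4}+\|\tilde\phi\|_{L^4}\big)^2\|\phi-\tilde\phi\|_{L^4}.
\end{equation}
This is the fixed-time form of an estimate in \cite[\S2]{LS}. To prove it, put
$\sigma=|u|^2-|\tilde u|^2$. By \eqref{V},
\[
V[u]-V[\tilde u]=\tfrac12(y+\tilde y-2m)\cH\sigma-\cH^*(a\sigma)-\sigma
+\int_r^\infty(y-\tilde y)|\tilde u|^2\frac{ds}{s}.
\]
We have $|y-\tilde y|(s)\le s\|\sigma\|_2$, and
$\|\int_r^\infty|\tilde u|^2ds\|_2\le\|\tilde u\|_2^2$ by Minkowski's inequality.
Thus $\|V[u]-V[\tilde u]\|_2\le C(m,B)\|\sigma\|_2$, and \eqref{lip} follows from
H\"older's inequality.

\subsection{Proof of Lemma \ref{unif}}
Suppose that $\chg[\phi_n]\le\mu$ and $\|\phi_n\|_{S(\R)}\to\infty$. We apply the
linear profile decomposition in $L^2_m$ (see \cite[Theorem 7.3]{TVZ} for $m=0$, and
\cite{LS} or \cite[\S3]{D2} for general $m$). It states that, along a subsequence
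and for every $J$,
\[
\phi_n(0)=\sum_{j=1}^Jg_n^je^{it_n^j\Delta}\varphi^j+w_n^J,\qquad
g_n^jz=\frac1{\lambda_n^j}\,z\Big(\frac{\cdot}{\lambda_n^j}\Big),\qquad
\varphi^j,w_n^J\in L^2_m,
\]
where
\begin{gather}
\sum_{j=1}^J\|\varphi^j\|_{L^2}^2+\|w_n^J\|_{L^2}^2=\chg[\phi_n]+o(1),\qquad
\lim_{J\to\infty}\limsup_{n\to\infty}\|e^{it\Delta}w_n^J\|_{S(\R)}=0,\label{pd1}\\
\frac{\lambda_n^j}{\lambda_n^l}+\frac{\lambda_n^l}{\lambda_n^j}
+\frac{|t_n^j(\lambda_n^j)^2-t_n^l(\lambda_n^l)^2|}{\lambda_n^j\lambda_n^l}
\to\infty\qquad(j\ne l).\label{pd2}
\end{gather}

We may assume that each sequence $t_n^j$ converges in $[-\infty,\infty]$. Let $U^j$
be a solution with $\|U^j(t_n^j)-e^{it_n^j\Delta}\varphi^j\|_{L^2}\to0$. When the
limit is infinite, $U^j$ is obtained by solving Duhamel's equation from $\pm\infty$,
which is a contraction by \eqref{lip} and the Strichartz estimates. The charge of
$U^j$ is $\|\varphi^j\|_{L^2}^2\le\mu$. By Theorem \ref{sub}, $U^j$ is global and
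$\|U^j\|_{S(\R)}<\infty$. By \eqref{pd1} and the small-data bound,
$\sum_j\|U^j\|_{S(\R)}^3<\infty$. Set
\[
U_n^j(t)=g_n^jU^j\big(t_n^j+t/(\lambda_n^j)^2\big),\qquad
\tilde\phi_n^J=\sum_{j=1}^JU_n^j,\qquad
\beta_n^j(t)=\|U_n^j(t)\|_{L^4_x}.
\]

We have $\tilde\phi_n^J(0)=\phi_n(0)-w_n^J+o_{L^2}(1)$ and
$(i\partial_t+\Delta)\tilde\phi_n^J=\sum_{j\le J}\cN(U_n^j)$. So the Strichartz
estimates, \eqref{lip} and \eqref{pd1} give
\[
\limsup_{n\to\infty}\Big(\|\tilde\phi_n^J\|_{L^\infty_tL^2_x}
+\|\tilde\phi_n^J\|_{S(\R)}\Big)
\lesssim\sqrt\mu+\sum_j\|U^j\|_{S(\R)}^3,
\]
uniformly in $J$.

Each $\beta_n^j$ is obtained from a fixed function in $L^4(\R)$ by a translation and
a norm-preserving dilation, with center $-t_n^j(\lambda_n^j)^2$ and scale
$(\lambda_n^j)^2$. Approximating these fixed functions by bounded, compactly
supported ones, we see from \eqref{pd2} that
$\|\beta_n^j\beta_n^l\|_{L^2_t}\to0$ for $j\ne l$. At each time, compare
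$\tilde\phi_n^J$ with the profile for which $\beta_n^j(t)$ is largest. Then
\eqref{lip} gives
\[
\Big\|\cN(\tilde\phi_n^J(t))-\sum_{j\le J}\cN(U_n^j(t))\Big\|_{L^{4/3}_x}
\lesssim_J\sum_{\substack{j,l\le J\\ j\ne l}}\beta_n^j(t)^2\beta_n^l(t).
\]
By H\"older's inequality the right-hand side tends to zero in $L^{4/3}_t$ as
$n\to\infty$.

Now choose $J$ large, using \eqref{pd1}. Proposition \ref{cauchy}(2) then bounds
$\|\phi_n\|_{S(\R)}$ uniformly for all large $n$, a contradiction. \qed

\end{document}
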